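\documentclass[a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}
\usepackage{hyperref}

\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\Hd}{\mathbb{H}^{D}}
\newcommand{\BD}{\mathbb{B}^{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\Phi}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Core}{Core}

\title{A Single Recursion for $k$-Center Coresets in Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Park proved that every set of $n$ points in hyperbolic space $\mathbb H^D$ has an $\eps$-coreset for continuous $k$-center of size $(k/\eps)^{O(kD)}$, computable in time linear in $n$. We give a short, self-contained proof. In the upper half-space model, we split the input by height, split each part by horizontal position, repeat to depth $k$, and keep one point of every final part. The analysis is one induction based on two elementary lemmas. It treats all scales alike and needs no estimate of the optimal radius. The output is a strong coreset with at most $(49/\eps)^{kD}$ points, and it is computed in $O\bigl(nkD(49/\eps)^{D}\bigr)$ time.
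\end{abstract}

\section{Introduction}

In the continuous $k$-center problem, a finite set $P$ in a metric space has to be covered by at most $k$ balls whose common radius is as small as possible. Any point of the space may serve as a center. A center set $C$ requires the radius
\[
    \cost_P(C):=\max_{p\in P}\min_{c\in C}d(p,c),
\]
and $\OPT_k(P)$ denotes the least such radius over $1\le|C|\le k$. A coreset is a small subset of $P$ on which the problem can be solved in place of $P$, at the price of a factor $1+\eps$.

In $\R^D$, one point from each occupied cell of a grid of mesh about $\eps\,\OPT_k(P)$ forms a small coreset~\cite{AP02,AHV05}. In hyperbolic space $\Hd$ with $D\ge2$, the number of cells of that diameter needed to cover an optimal ball can be exponential in its radius. Park~\cite{Park26} showed that there are nevertheless coresets whose size depends only on $k$, $D$, and $\eps$. The purpose of this paper is to prove that theorem more simply.

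\paragraph{Main results.}
The input is given in the Poincar\'e ball model $\BD$ of $\Hd$, and costs are measured in the hyperbolic distance $d_H$.

\begin{theorem}[Main coreset theorem]\label{thm:main}
Let $D,k\ge1$ be integers and let $0<\eps<1$. From a set $P\subset\BD$ of $n\ge1$ points, one can compute in $O\bigl(nkD(49/\eps)^D\bigr)$ time a nonempty subset $P_\eps\subseteq P$ with
\[
    |P_\eps|\le(49/\eps)^{kD}
\]
such that $\cost_P(C)\le(1+\eps)\OPT_k(P)$ whenever $C\subseteq\Hd$ is an optimal continuous $k$-center solution for $P_\eps$.
\end{theorem}

This implies~\cite[Theorem~1]{Park26}, which has size $(k/\eps)^{O(kD)}$ and time $O\bigl(nkD(k/\eps)^{O(kD)}\bigr)$. Indeed, $49/\eps\le(k/\eps)^7$ if $k/\eps\ge2$. Otherwise $k=1$ and $\eps>1/2$, and the size is at most the constant $98^D$. The proof also gives the strong form~\cite[Corollary~2]{Park26}, for the same subset.

\begin{corollary}[Strong coreset guarantee]\label{cor:strong}
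The subset constructed for Theorem~\ref{thm:main} satisfies
\[
    \cost_{P_\eps}(C)\le\cost_P(C)\le(1+\eps)\cost_{P_\eps}(C)
    \qquad\text{for all }C\subseteq\Hd\text{ with }1\le|C|\le k.
\]
\end{corollary}

\subparagraph{Our approach.}
A finite Euclidean set can be cut into few parts so that every part is small compared with its distance to some part, which we call its partner. In the upper half-space model, we use this fact on the heights to cut the input into layers, and on the horizontal positions to cut each layer into cells. We then recurse in every cell with $k-1$ in place of $k$.

Suppose that $k$ balls of radius $r$ cover the retained points, and consider one cell. If some ball misses the cell, induction applies. Otherwise, one ball reaches from the cell to the partner of its layer, so the layer has thickness $O(\eps r)$. Likewise, one ball reaches from the cell to the partner cell, so the cell is narrow compared with the horizontal extent of that ball. A slight enlargement of that ball therefore contains the cell.

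\subparagraph{Relation to previous work.}
The recursion on $k$, with the distinction between a cell that some ball misses and a cell that all balls meet, comes from the Euclidean multiplicative coresets presented by Agarwal, Har-Peled, and Varadarajan~\cite[Theorem~6.1]{AHV05}; see also~\cite{APV05,HarPeled04}. The idea of applying that recursion within thin layers of hyperbolic space, after sliding points to a common level, is due to Park~\cite{Park26}. Horizontal and vertical cuts in the half-space model also underlie the quadtree of Kisfaludi-Bak and van Wordragen~\cite{KW24}.

Park's proof~\cite[Sections~2--5 and Appendices~A--C]{Park26} is the only earlier proof of the theorem that we know. It approximates the optimum by Gonzalez's traversal~\cite{Gonzalez85} and moves each resulting cluster to the origin. At bounded scales it uses a grid. At large scales it projects radial shells onto spheres, describes balls by spherical caps, and applies the Euclidean recursion, which runs Gonzalez's traversal again in its recursive calls. Two observations make these steps unnecessary.
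\begin{enumerate}
\item Multiplying a horizontal distance by $\lambda\ge1$ multiplies the hyperbolic distance by at most $\lambda$ (Lemma~\ref{lem:compare}). The cap estimate in~\cite{Park26} gives an additive error $2\log\lambda$, which is affordable only at large scales. A relative error is affordable at every scale, so one construction suffices.
\item If all balls meet one cell, this alone shows that the cell and its layer are small enough. Each set can therefore be split according to its own extent, and no $k$-center radius, hyperbolic or Euclidean, has to be estimated.
\end{enumerate}
The second observation also removes a factor $k\lceil8/\eps\rceil\,k!$ from the explicit worst-case size bound in~\cite{Park26}. We do not revisit the lower bounds of that paper, or its smaller coresets for bounded-scale and separated inputs.

For $k=1$, strong coresets are farthest-point coresets. Park and Vigneron~\cite{PV25} obtained size $O_D(\eps^{-D})$, and Park~\cite{Park26b} found the optimal size $\Theta_D(\eps^{-(D-1)/2})$. For $D=2$, the planar-metric bounds of Bourneuf and Pilipczuk~\cite{BP25} and of Kluk et al.~\cite{Kluk26} imply the existence of coresets with other trade-offs between $k$ and $\eps$, as explained in~\cite{Park26}. Our proof does not invoke any earlier coreset theorem.

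\section{Preliminaries}\label{sec:preliminaries}

\subsection{Notation and model of computation}
The symbols $\|\cdot\|$, $\diam$, and $\dist$ always refer to the Euclidean metric, and $\dist$ is the least distance between two finite sets. The space $\R^0$ is a single point. Hyperbolic balls are closed and may have radius zero. Running times are for a real RAM with square roots and logarithms, operations that are also available in~\cite{Park26}.

\subsection{The upper half-space model}
The inversion $x\mapsto2(x+e_D)/\|x+e_D\|^2-e_D$, where $e_D=(0,\ldots,0,1)$, is an isometry from $\BD$ onto the upper half-space model $\{x\in\R^D:x_D>0\}$. In that model, distances are given by
\begin{equation}\label{eq:distance}
    \sinh\frac{d_H(x,y)}{2}=\frac{\|x-y\|}{2\sqrt{x_Dy_D}};
\end{equation}
see~\cite[Chapter~4]{Ratcliffe06}. We convert the input once, in $O(nD)$ time, and from now on identify $\Hd$ with the half-space.

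The \emph{height} of a point $x$ is $h(x):=\log x_D$, and its \emph{shadow} is $\bar x:=(x_1,\ldots,x_{D-1})\in\R^{D-1}$. Since $|x_D-y_D|/(2\sqrt{x_Dy_D})=\sinh(|h(x)-h(y)|/2)$, formula~\eqref{eq:distance} gives
\begin{equation}\label{eq:height}
    |h(x)-h(y)|\le d_H(x,y),\qquad\text{with equality if }\bar x=\bar y.
\end{equation}

\begin{lemma}\label{lem:compare}
Let $p,x,c\in\Hd$ and $\lambda\ge1$. If $\|\bar p-\bar c\|\le\lambda\|\bar x-\bar c\|$, then
\[
    d_H(p,c)\le\lambda\,d_H(x,c)+|h(p)-h(x)|.
\]
\end{lemma}

\begin{proof}
Let $p':=(\bar p,x_D)$. Then $\|p'-c\|^2=\|\bar p-\bar c\|^2+(x_D-c_D)^2\le\lambda^2\|x-c\|^2$. As $p'$ and $x$ have the same last coordinate, \eqref{eq:distance} and the convexity of $\sinh$ on $[0,\infty)$ give
\[
    \sinh\frac{d_H(p',c)}2\le\lambda\sinh\frac{d_H(x,c)}2\le\sinh\frac{\lambda\,d_H(x,c)}2 .
\]
Thus $d_H(p',c)\le\lambda\,d_H(x,c)$. By~\eqref{eq:height} we have $d_H(p,p')=|h(p)-h(x)|$, and the triangle inequality finishes the proof.
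\end{proof}

\section{All Scales: Layers and Cells}\label{sec:construction}
Fix $0<\eps<1$ and put $\delta:=\eps/4$.

\subsection{Partitions with partners}
We use the usual greedy net, at a resolution proportional to the extent of the set being split.

\begin{lemma}\label{lem:split}
Let $A$ be a finite nonempty set and let $f:A\to\R^j$, where $j\ge0$. With $O\bigl(|A|(49/\eps)^j\bigr)$ distance evaluations, one can partition $A$ into at most $(49/\eps)^j$ nonempty parts with the following property. For every part $Z$ there is a part $Z'$, called its \emph{partner}, such that
\[
    \diam f(Z)\le\delta\,\dist\bigl(f(Z),f(Z')\bigr).
\]
\end{lemma}

\begin{proof}
Choose any $a\in A$, and let $b\in A$ maximize $R:=\|f(a)-f(b)\|$. If $R=0$, take $A$ as the only part and as its own partner. Otherwise put $\tau:=\delta R/6$. While an unassigned element $s$ remains, form a new part from all unassigned $y$ with $\|f(y)-f(s)\|\le\tau$. This takes one scan of $A$ per part. The Euclidean balls of radius $\tau/2$ around the chosen points $f(s)$ are disjoint and lie within distance $R+\tau/2$ of $f(a)$. Comparing volumes, the number of parts is at most
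\[
    (1+2R/\tau)^j=(1+48/\eps)^j\le(49/\eps)^j .
\]

The image of every part has diameter at most $2\tau=\delta R/3$. Let $Z_a$ and $Z_b$ be the parts containing $a$ and $b$. For any part $Z$, going from $f(a)$ to $f(b)$ by way of $f(Z)$ shows that
\[
    R\le6\tau+\dist\bigl(f(Z),f(Z_a)\bigr)+\dist\bigl(f(Z),f(Z_b)\bigr).
\]
Since $6\tau=\delta R\le R/3$, one of the two distances is at least $R/3$. Hence $Z_a$ or $Z_b$ is a partner of $Z$.
\end{proof}

\subsection{The recursion}
Algorithm~\ref{alg:core} is the entire construction. Its output is nonempty, and for $k\ge1$ it contains a point of every cell, hence of every layer. The partner of a cell is a cell of the same layer.

\begin{algorithm}[ht]
\caption{$\Core(Y,k)$}\label{alg:core}
\begin{algorithmic}[1]
\Require A finite nonempty set $Y\subset\Hd$ and an integer $k\ge0$
\Ensure A nonempty subset of $Y$
\If{$k=0$}
    \State \Return any one-point subset of $Y$
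\EndIf
\State Partition $Y$ into \emph{layers} by Lemma~\ref{lem:split} with $f(x)=h(x)\in\R$
\State Partition each layer into \emph{cells} by Lemma~\ref{lem:split} with $f(x)=\bar x\in\R^{D-1}$
\State \Return the union of $\Core(Z,k-1)$ over all cells $Z$
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Covering guarantee]\label{thm:cover}
If at most $k$ hyperbolic balls of radius $r\ge0$ cover $\Core(Y,k)$, then the concentric balls of radius $(1+\eps)r$ cover $Y$.
\end{theorem}

\begin{proof}
We use induction on $k$. For $k=0$ the statement is vacuous, because $\Core(Y,0)$ is nonempty. Let $k\ge1$, fix $p\in Y$, and let $S$ and $Z\subseteq S$ be the layer and the cell containing $p$.

If one of the balls misses $Z$, then the others, at most $k-1$ in number, cover $\Core(Z,k-1)$. By induction, their enlargements cover $Z$ and hence $p$.

So assume that every ball meets $Z$. Every layer and every cell contains a point of $\Core(Y,k)$, and that point lies in some ball. Therefore
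\begin{equation}\label{eq:reach}
    \text{for every layer or cell $T$, one of the balls meets both $Z$ and $T$.}
\end{equation}

First apply~\eqref{eq:reach} to the partner $S'$ of $S$. Some point of $Z\subseteq S$ is within hyperbolic distance $2r$ of a point of $S'$, so~\eqref{eq:height} gives
\begin{equation}\label{eq:thin}
    \diam h(S)\le\delta\,\dist\bigl(h(S),h(S')\bigr)\le2\delta r .
\end{equation}

Next apply~\eqref{eq:reach} to the partner $Z'\subseteq S$ of $Z$. We obtain a ball, with center $c$, that contains points $z\in Z$ and $z'\in Z'$. Choose $x\in\{z,z'\}$ to maximize $\|\bar x-\bar c\|$. By the partner property,
\[
    \|\bar p-\bar z\|\le\delta\|\bar z-\bar z'\|\le2\delta\|\bar x-\bar c\|,
    \qquad\text{and so}\qquad
    \|\bar p-\bar c\|\le(1+2\delta)\|\bar x-\bar c\|.
\]
Both $p$ and $x$ lie in $S$, and $d_H(x,c)\le r$. Lemma~\ref{lem:compare} and~\eqref{eq:thin} now yield
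\[
    d_H(p,c)\le(1+2\delta)r+2\delta r=(1+\eps)r. \qedhere
\]
\end{proof}

\section{From Coverings to Coresets}\label{sec:coreset}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:strong}]
Set $P_\eps:=\Core(P,k)$, and let $C\subseteq\Hd$ with $1\le|C|\le k$. The inclusion $P_\eps\subseteq P$ and Theorem~\ref{thm:cover}, applied with $r=\cost_{P_\eps}(C)$, give
\[
    \cost_{P_\eps}(C)\le\cost_P(C)\le(1+\eps)\cost_{P_\eps}(C).
\]
This is Corollary~\ref{cor:strong}. If $C$ is optimal for $P_\eps$, then $\cost_{P_\eps}(C)=\OPT_k(P_\eps)\le\OPT_k(P)$, and thus $\cost_P(C)\le(1+\eps)\OPT_k(P)$.

By Lemma~\ref{lem:split}, a call creates at most $49/\eps$ layers and at most $(49/\eps)^{D-1}$ cells in each layer. The recursion has depth $k$ and each leaf contributes one point, so $|P_\eps|\le(49/\eps)^{kD}$.

A distance evaluation takes $O(D)$ time, so a call on $Y$ forms its layers and cells in $O\bigl(|Y|D(49/\eps)^D\bigr)$ time. The sets handled at any one depth partition $P$. The total time is therefore $O\bigl(nkD(49/\eps)^D\bigr)$.
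\end{proof}

\section{Conclusion}\label{sec:conclusion}
Alternating height splits and shadow splits for $k$ rounds yields a strong $k$-center coreset in $\Hd$ with at most $(49/\eps)^{kD}$ points. Beyond the triangle inequality, the induction uses only two properties of the hyperbolic metric, namely~\eqref{eq:height} and Lemma~\ref{lem:compare}.

The size bound is still exponential in $k$. Park~\cite[Theorem~3]{Park26} showed that $2^{\Omega(k)}$ points can be necessary when $D\ge2$ and $\eps=\Theta(1/k)$, and asked for the best dependence on $k$ at fixed accuracy. The present argument does not settle that question.

\end{document}
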